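\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmACT}{Theorem ACT}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the phase transitions for ERRW on $\Z_+$]{A short proof of the phase transitions for edge-reinforced random walks on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider reinforced random walks on $\Z_+$ in which an edge gains weight only when it is crossed towards the origin. For initial weights growing with exponent $\alpha$ and reinforcement growing with exponent $\rho$, Akahori, Collevecchio and Takei determined the behaviour of the walk outside one region of parameters. We give a short, self-contained proof of their theorem, which also settles that region: the walk is transient exactly when $\rho\le 1$, $\alpha>1/2$ and $\alpha+\rho>1$. The same argument gives a necessary and sufficient condition for the transience of every walk of this type whose reinforcement is reciprocally non-summable on each edge.
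\end{abstract}

\maketitle

\section{Introduction}

An edge-reinforced random walk chooses its next edge with probability proportional to a weight, and the weights grow as the edges are used. The subject goes back to Coppersmith and Diaconis \cite{CD}. On the half-line one might expect reinforcement to favour recurrence, but Davis \cite{Davis89} found that it can turn a recurrent walk into a transient one. Akahori, Collevecchio and Takei \cite{ACT} quantified this effect in a two-parameter family, where they exhibited recurrent, transient and localized phases.

The purpose of this note is to simplify their proof. Its hardest part concerns transience, and rests on a bound for the mean number of crossings of each edge. That bound is obtained in \cite{ACT} from Cram\'er-type estimates for generalised P\'olya urns and a nonlinear recursion. We do not estimate this mean. Instead we count each crossing with the reciprocal of the current weight. The mean of this weighted count cannot increase from one edge to the next, and this fact alone controls the variance of the relevant martingale. The argument treats all transient cases at once, needs no 0--1 law, and is sharp.

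\subsection{Edge-reinforced random walks on the half-line}

We follow the notation of \cite{ACT}, with $\Z_+=\{0,1,\dots\}$ and $\N=\{1,2,\dots\}$. Let $f(\ell,x)$, for $\ell,x\in\Z_+$, be positive and non-decreasing in $\ell$. The {\it edge-reinforced random walk} (ERRW) $\X=(X_n)_{n\ge0}$ is the following nearest-neighbour process on $\Z_+$, started at $X_0=0$. If the edge $\{x,x+1\}$ has been crossed $\ell$ times by time $n$, its weight is $w_n(x)=f(\ell,x)$. With the convention $w_n(-1)=0$,
\[
\P(X_{n+1}=X_n+1\mid X_0,\dots,X_n)=\frac{w_n(X_n)}{w_n(X_n-1)+w_n(X_n)} .
\]
A path is {\it recurrent} if it visits all vertices infinitely often, and {\it transient} if $X_n\to\infty$. It {\it localizes on a single edge} if from some time on it uses only one edge. Put
\[
\Phi_x=\sum_{\ell=0}^\infty\frac1{f(\ell,x)} .
\]

Without reinforcement, recurrence is equivalent to $\sum_x f(0,x)^{-1}=\infty$. With reinforcement, the squares of the initial weights come into play.

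\begin{thmD}[Davis \cite{Davis89}]
If $\sum_x f(0,x)^{-2}=\infty$, then a.s.\ the ERRW is recurrent or localizes on a single edge. The weaker condition $\sum_x f(0,x)^{-1}=\infty$ does not rule out transience.
\end{thmD}

Further criteria are due to Davis \cite{Davis90}, Sellke \cite{Sellke94} and Takeshima \cite{Takeshima00,Takeshima01}. The reinforcement is of {\it factor type} if $f(\ell,x)=\delta_\ell f(0,x)$. For such weights, with $\sum_x f(0,x)^{-1}=\infty$ and $\Phi_x=\infty$ for all $x$, Vervoort \cite{Vervoort00} proved recurrence as soon as $\delta_{2k}<\delta_{2k+1}$ for some $k$. This leaves the case $\delta_{2k}=\delta_{2k+1}$ for all $k$, whose basic example is
\begin{equation}\label{eq:power}
f(2k,x)=f(2k+1,x)=(k+1)^\rho(x+1)^\alpha,\qquad k,x\in\Z_+ .
\end{equation}

\begin{thmACT}[Akahori, Collevecchio and Takei \cite{ACT}]
Take the weights \eqref{eq:power} with $1/2<\alpha\le1$ and $\rho\ge0$. Almost surely, $\X$ is
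\begin{itemize}
\item[(i)] recurrent if $\rho\le1-\alpha$;
\item[(ii)] transient if $1-\alpha<\rho\le1/2$ and $\rho>(3-2\alpha)/(5-2\alpha)$;
\item[(iii)] transient if $1/2<\rho\le1$;
\item[(iv)] localized on a single edge if $\rho>1$.
\end{itemize}
\end{thmACT}

The range $1-\alpha<\rho\le(3-2\alpha)/(5-2\alpha)$ is left open in \cite{ACT}. The later papers \cite{Takei21,HSW} on the half-line deal with linear reinforcement, and we know of no other proof of Theorem ACT and no treatment of this range. None of the results quoted above is used in our proofs.

\section{Main results}

\begin{definition}
The weights are of {\it down-only type} (DT) if $f(2k,x)=f(2k+1,x)$ for all $k,x\in\Z_+$. In that case we define the {\it resistances}
\[
r_k(x)=\frac1{f(2k-2,x)}=\frac1{f(2k-1,x)},\qquad k\in\N,
\]
which are non-increasing in $k$, and we set
\[
\kappa(x)=\inf_{j\in\N}\Big\{r_j(x)+\sum_{k=1}^j r_k(x)^2\Big\},\qquad K=\sum_{x=0}^\infty\kappa(x).
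\]
\end{definition}

The weights \eqref{eq:power} are DT, with $r_k(x)=k^{-\rho}(x+1)^{-\alpha}$. The following theorem contains Theorem ACT and completes the phase diagram (Figure~\ref{fig}).

\begin{theorem}\label{thm:main}
Take the weights \eqref{eq:power} with $\alpha,\rho\ge0$.
\begin{itemize}
\item[1)] If $\rho\le1$, and $\alpha\le1/2$ or $\alpha+\rho\le1$, then $\X$ is a.s.\ recurrent.
\item[2)] If $\rho\le1$, $\alpha>1/2$ and $\alpha+\rho>1$, then $\X$ is a.s.\ transient.
\item[3)] If $\rho>1$, then $\X$ a.s.\ localizes on a single edge.
\end{itemize}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.6]
\fill[green!25] (0,0)--(0,1)--(0.5,1)--(0.5,0.5)--(1,0)--cycle;
\fill[blue!20] (1,0)--(0.5,0.5)--(0.5,1)--(1.3,1)--(1.3,0)--cycle;
\fill[red!25] (0,1) rectangle (1.3,1.2);
\draw[thick] (0.5,1)--(0.5,0.5)--(1,0);
\draw[thick] (0,1)--(1.3,1);
\draw[dashed] plot[domain=0.5:1] (\x,{(3-2*\x)/(5-2*\x)}) -- (1,0);
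\draw[->] (0,0)--(1.36,0) node[right] {$\alpha$};
\draw[->] (0,0)--(0,1.26) node[above] {$\rho$};
\node[below] at (0.5,0) {\small $1/2$};
\node[below] at (1,0) {\small $1$};
\node[left] at (0,0.5) {\small $1/2$};
\node[left] at (0,1) {\small $1$};
\node at (0.28,0.3) {\small recurrent};
\node at (0.9,0.72) {\small transient};
\node at (0.65,1.1) {\small localized};
\end{tikzpicture}
\caption{The phases in Theorem~\ref{thm:main}. The region between the line $\alpha+\rho=1$ and the dashed boundary was left open in \cite{ACT}.}\label{fig}
\end{figure}

The proofs of parts 1) and 2) use the form of the weights only to decide whether $K$ is finite. They therefore give an exact criterion, which does not require factor type.

\begin{theorem}\label{thm:crit}
Let the weights be DT, with $\Phi_x=\infty$ for all $x$. Then $\X$ is a.s.\ recurrent if $K=\infty$, and a.s.\ transient if $K<\infty$.
\end{theorem}

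\begin{example}
Let $0\le\rho<1/2$ and $r_k(x)=k^{-\rho}/a_x$, with arbitrary initial weights $a_x\ge1$. Up to constants depending only on $\rho$, the expression minimised in $\kappa(x)$ is $j^{-\rho}/a_x+j^{1-2\rho}/a_x^2$. The first term is non-increasing in $j$, the second is increasing, and they agree at $j=a_x^{1/(1-\rho)}$. Hence $\kappa(x)$ is of order $a_x^{-1/(1-\rho)}$, and $\X$ is transient if and only if $\sum_x a_x^{-1/(1-\rho)}<\infty$.
\end{example}

\begin{remark}
Several ingredients are borrowed. The process $M$ below is due to Davis \cite{Davis89,Davis90}. The use of Doob's and Austin's theorems for recurrence, and of an $L^2$ bound for transience, follows \cite{Davis89,ACT}. The martingales $L(x)$ are of a kind familiar from \cite{Tarres04,LT07}, and the equality in \eqref{eq:mono} is a version of an identity for generalised P\'olya urns used by T\'oth \cite{Toth96}. Lemma~\ref{lem:dich} and the proof of part 3) are standard applications of Rubin's construction, as in \cite{Davis90,Takeshima00,ACT}.

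What we add is the combination of \eqref{eq:mono} with the truncation \eqref{eq:trunc}, which replaces the urn estimates and the recursion of \cite{ACT}. The quantity $\kappa$ it produces also replaces H\"older's inequality in the recurrent case. Stopping at the $m$-th return to the origin, instead of the first, removes the need for Sellke's 0--1 law.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section the weights are DT. Let $U_n(x)$ and $D_n(x)$ count the jumps $x\to x+1$ and $x+1\to x$ made by time $n$. These jumps alternate, so $U_n(x)-D_n(x)=\mathbf 1_{\{X_n>x\}}$. Moreover, the $k$-th jump $x\to x+1$ and the $k$-th jump $x+1\to x$ are both made when the edge has weight $1/r_k(x)$. Write
\[
S_x(u)=\sum_{k=1}^u r_k(x),\qquad Q_x(u)=\sum_{k=1}^u r_k(x)^2,
\]
and, for $x\in\N$,
\[
L_n(x)=S_x(U_n(x))-S_{x-1}(D_n(x-1)).
\]
This process moves only when the walk leaves $x$. Its increment is then $1/w_n(x)$ or $-1/w_n(x-1)$, with probabilities proportional to $w_n(x)$ and $w_n(x-1)$ respectively. So $L(x)$ is a martingale started at $0$. Summing over $x$, we get the martingale
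\begin{equation}\label{eq:Y}
Y_n:=\sum_{x\ge1}L_n(x)=M_n-S_0(U_n(0)),\quad\text{where }M_n:=\sum_{x<X_n}r_{U_n(x)}(x)\ge0 .
\end{equation}
At a fixed time $n$, these variables take finitely many values and the sums have finitely many non-zero terms. Every jump other than $0\to1$ changes $Y$ by plus or minus the resistance of the edge crossed. Since $D_n\le U_n$, this gives
\begin{equation}\label{eq:qv}
\sum_{x\ge1}Q_x(U_n(x))\le\sum_{i<n}(Y_{i+1}-Y_i)^2\le2\sum_{x\ge0}Q_x(U_n(x)).
\end{equation}
For $m\in\N$, let $\tau_m\le\infty$ be the time of the $m$-th return to $0$. Note that $U_n(0)\le m$ for $n\le\tau_m$.

We use the following general fact about martingales, whose short proof is recalled in the Appendix.

\begin{thmA}[Doob; Austin \cite{Austin66}]
If $(Z_n)$ is a non-negative martingale, then a.s.\ $\sup_nZ_n<\infty$ and $\sum_n(Z_{n+1}-Z_n)^2<\infty$.
\end{thmA}

We also use Rubin's construction of the walk (see the Appendix of \cite{Davis90}). Take independent exponential variables $\xi_k(x),\eta_k(x)$ of mean one, for $k,x\in\N$, and attach to each $x\in\N$ the {\it marks}
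\[
T_i^+(x)=\sum_{k=1}^i r_k(x)\xi_k(x),\qquad T_i^-(x)=\sum_{k=1}^i r_k(x-1)\eta_k(x),\qquad i\in\N .
\]
Successive departures from $x$ read these marks in increasing order: a mark $T^+$ sends the walk to the right, and a mark $T^-$ to the left. After $i$ departures to the right and $j$ to the left, lack of memory shows that the two competing marks have rates $1/r_{i+1}(x)$ and $1/r_{j+1}(x-1)$. These are the current weights of the two edges at $x$, so the resulting walk has the law of $\X$. Denote by $T_\infty^\pm(x)$ the limits of the two sequences.

\begin{lemma}\label{lem:dich}
If $\Phi_x=\infty$ for all $x$, then almost every path is either recurrent or transient.
\end{lemma}

\begin{proof}
Since $\sum_kr_k(x)=\Phi_x/2=\infty$, we have $\E[e^{-T_\infty^+(x)}]=\prod_k(1+r_k(x))^{-1}=0$, and likewise for $T^-_\infty(x)$. Thus a.s.\ all sequences of marks diverge, and each mark is preceded by finitely many others. Hence, if a vertex is visited infinitely often, so are its neighbours (at $0$ this is trivial). The set of such vertices is therefore empty or $\Z_+$.
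\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} part 1)}

We begin with the first half of Theorem~\ref{thm:crit}.

\begin{proposition}\label{prop:rec}
If $\Phi_x=\infty$ for all $x$ and $K=\infty$, then $\X$ is a.s.\ recurrent.
\end{proposition}

\begin{proof}
Fix $m\in\N$. By \eqref{eq:Y}, the martingale $Z_n=Y_{n\wedge\tau_m}+S_0(m)$ satisfies $Z_n\ge M_{n\wedge\tau_m}\ge0$. On the event $E_m=\{\tau_m=\infty,\ X_n\to\infty\}$, each $U(x):=\lim_nU_n(x)$ belongs to $\N$, and $M_n\ge\sum_{x<X_n}r_{U(x)}(x)$ by monotonicity. Choose $j=U(x)$ in the definition of $\kappa(x)$. By \eqref{eq:qv} and Theorem A, a.s.\ on $E_m$,
\begin{align*}
\sum_{x\ge1}\kappa(x)&\le\sum_{x\ge1}r_{U(x)}(x)+\sum_{x\ge1}Q_x(U(x))\\
&\le\sup_nZ_n+\sum_n(Z_{n+1}-Z_n)^2<\infty .
\end{align*}
As $K=\infty$ and $\kappa(0)<\infty$, this forces $\P(E_m)=0$. Every transient path belongs to some $E_m$, so Lemma~\ref{lem:dich} gives recurrence.
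\end{proof}

\begin{proof}[Proof of part 1)]
Since $\rho\le1$, every $\Phi_x$ is infinite. It suffices to show that $\kappa(x)\ge1/(x+1)$. If $\alpha\le1/2$, this follows from $\kappa(x)\ge r_1(x)^2$. If $\alpha+\rho\le1$, then $r_k(x)\ge1/(x+1)$ for all $k\le x+1$. Hence $r_j(x)\ge1/(x+1)$ when $j\le x+1$, and $Q_x(j)\ge1/(x+1)$ when $j>x+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} part 2)}

The next proposition is the second half of Theorem~\ref{thm:crit}.

\begin{proposition}\label{prop:tra}
If $\Phi_x=\infty$ for all $x$ and $K<\infty$, then $\X$ is a.s.\ transient.
\end{proposition}

\begin{proof}
Fix $m,n\in\N$, and put $t=n\wedge\tau_m$ and $s=S_0(m)$. Optional stopping for $L(x)$ gives, for $x\in\N$,
\begin{equation}\label{eq:mono}
\E\big[S_x(U_t(x))\big]=\E\big[S_{x-1}(D_t(x-1))\big]\le\E\big[S_{x-1}(U_t(x-1))\big].
\end{equation}
Since $U_t(0)\le m$, it follows that $\E[S_x(U_t(x))]\le s$ for every $x\in\Z_+$. Next, $r_k(x)^2\le r_j(x)r_k(x)$ for $k>j$, so that
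\begin{equation}\label{eq:trunc}
Q_x(u)\le Q_x(j)+r_j(x)S_x(u)\qquad\text{for all }u\in\Z_+,\ j\in\N .
\end{equation}
Take $u=U_t(x)$, then expectations, then the infimum over $j$. We obtain
\[
\E\big[Q_x(U_t(x))\big]\le\inf_{j\in\N}\{Q_x(j)+s\,r_j(x)\}\le(1+s)\kappa(x).
\]
On $\{\tau_m\le n\}$ we have $X_t=0$ and $U_t(0)=m$, so $Y_t=-s$ by \eqref{eq:Y}. Orthogonality of martingale increments and \eqref{eq:qv} now yield
\[
s^2\,\P(\tau_m\le n)\le\E[Y_t^2]\le2\sum_{x\ge0}\E\big[Q_x(U_t(x))\big]\le2(1+s)K .
\]
Letting $n\to\infty$ gives $\P(\tau_m<\infty)\le2K(1+s)/s^2$. As $m\to\infty$, we have $s\to\Phi_0/2=\infty$, and this bound tends to $0$. So the origin is a.s.\ visited finitely often, and Lemma~\ref{lem:dich} gives transience.
\end{proof}

\begin{proof}[Proof of part 2)]
Again every $\Phi_x$ is infinite. Choose $j=x+1$ in the definition of $\kappa(x)$, write $y=x+1$, and exchange the order of summation:
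\[
K\le\sum_{y\ge1}y^{-\alpha-\rho}+\sum_{k\ge1}k^{-2\rho}\sum_{y\ge k}y^{-2\alpha}
\le\sum_{y\ge1}y^{-\alpha-\rho}+\frac{2\alpha}{2\alpha-1}\sum_{k\ge1}k^{1-2(\alpha+\rho)} .
\]
The last step uses $\alpha>1/2$. Both series converge because $\alpha+\rho>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} part 3)}

Let $c=\sum_kk^{-\rho}<\infty$. The events $B_x=\{T_\infty^-(x)<T_1^+(x)\}$, $x\in\N$, are independent, and Jensen's inequality gives
\[
\P(B_x)=\E\big[e^{-(x+1)^\alpha T_\infty^-(x)}\big]\ge e^{-c(x+1)^\alpha/x^\alpha}\ge e^{-2^\alpha c}.
\]
So a.s.\ some $B_x$ occurs. On $B_x$ the walk never jumps from $x$ to $x+1$. Its range is therefore finite, and the edges crossed infinitely often form a non-empty interval.

If this interval contains two adjacent edges, their common vertex $x\in\N$ is left infinitely often in both directions. Then each mark at $x$ is exceeded by a mark of the other sign, so $T_\infty^+(x)=T_\infty^-(x)$. But these two variables are independent, have finite means, and have densities, since each is an exponential variable plus an independent remainder. Hence a.s.\ they differ for every $x$, and the interval consists of a single edge. \qed

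\section{Appendix}

\begin{proof}[Proof of Theorem A]
By Doob's convergence theorem, $Z^*=\sup_nZ_n$ is a.s.\ finite. The process $V_n=e^{-Z_n}$ is a submartingale with values in $(0,1]$, so $\E[V_n(V_{n+1}-V_n)]\ge0$, and therefore
\[
\sum_n\E\big[(V_{n+1}-V_n)^2\big]\le\sum_n\big(\E[V_{n+1}^2]-\E[V_n^2]\big)\le1 .
\]
The claim follows, because $|Z_{n+1}-Z_n|\le e^{Z^*}|V_{n+1}-V_n|$ by the mean value theorem.
\end{proof}

\end{document}
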